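\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\inter}{int}

\title{Horseshoes, Tangencies and Elliptical Islands in Annular Billiards: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batista, Dias Carneiro and Oliffson Kamphorst proved that the billiard in a disk with a small circular obstacle near the boundary has almost dense horseshoes and, for suitable parameters, quadratic homoclinic tangencies and almost dense elliptical islands. We give a short proof of all three theorems. Orbits are written as solutions of a system of equations which stays smooth when the radius of the obstacle is zero. Simple zeros of one explicit function then give the horseshoes, and double zeros give the tangencies and the islands. The proof uses neither the geometry of singularity curves nor the conservative Newhouse phenomenon, and the obstacle need not be near the boundary.
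\end{abstract}

\section{Introduction}

In a planar billiard, a point travels along straight lines and is reflected like a ray of light at the walls of a table. A circular wall gives an integrable motion, whereas dispersing walls are the classical source of chaos. The annular table combines the two. It is the unit disk with a smaller disk removed, the \emph{obstacle}, whose radius is $r$ and whose center lies at distance $\delta$ from the origin. We take the parameters in
\[
\Omega=\{(\delta,r):\ \delta>0,\ r>0,\ \delta+r<1\}.
\]
The collisions with the obstacle form a cylinder $M$, our phase space, and $G=G_{\delta,r}$ is the first return map to it. To measure how well a set $X\subset M$ fills the phase space we use
\[
d(X)=\max_{z\in M}\operatorname{dist}(z,X).
\]

The numerical study of Saito et al.\ \cite{saito} suggested a strongly chaotic motion when $(\delta,r)$ is near $(1,0)$. Dettmann and Fain \cite{df} nevertheless found stable periodic orbits in that region. Batista, Dias Carneiro and Oliffson Kamphorst \cite{bck} showed, in three theorems, that both kinds of behavior spread over all of $M$. They obtain horseshoes from explicit estimates of $DG$ and a description of the strips cut out by its singularities. They obtain homoclinic tangencies by unfolding a cubic tangency. Their islands come from Duarte's theorem \cite{duarte} on the conservative Newhouse phenomenon.

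Chaos produced by a small scatterer in a generic convex table had been studied earlier by Foltin \cite{foltin} and Chen \cite{chen}. Chen uses the anti-integrable limit of Aubry and Abramovici \cite{aa}: one shrinks the scatterer to a point and continues chains of trajectories through that point. General versions are due to Bolotin \cite{bolotin} and Bolotin and Treschev \cite{bt}.

Our purpose is to show that this point of view gives all three theorems of \cite{bck} with very little computation. In the statements below, limits as $r\to0$ are uniform in $\delta$ within the given parameter set. Each of these sets accumulates at $(1,0)$, so Theorems 1, 2 and 3 of \cite{bck} follow on letting $(\delta,r)\to(1,0)$.

By a \emph{horseshoe} we mean a compact, locally maximal hyperbolic set on which $G$ is conjugate to a full shift.

\begin{mtheorem}\label{A}
There is an open set $\Omega_0\subset\Omega$ which contains, for every $\delta_0\in(0,1)$, all parameters close enough to $(\delta_0,0)$, and which carries a piecewise continuous family of horseshoes $\Lambda_{\delta,r}$ of $G_{\delta,r}$. As $r\to0$ in $\Omega_0$, we have $d(\Lambda_{\delta,r})\to0$ and the number of symbols tends to infinity.
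\end{mtheorem}

All these horseshoes contain the fixed point $o$ of $G$ given by the trajectory which bounces across the narrowest part of the annulus. The tangencies occur between its invariant manifolds.

\begin{mtheorem}\label{B}
There is a set $\Omega_0'\subset\Omega_0$, accumulating at every point of $[\frac12,1]\times\{0\}$, on which the saddle $o\in\Lambda_{\delta,r}$ has a quadratic homoclinic tangency. The tangency unfolds generically when $r$ varies and $\delta$ is fixed.
\end{mtheorem}

The last result does not depend on Theorem~\ref{B}. We construct directly a single elliptic orbit which travels all over the phase space.

\begin{mtheorem}\label{C}
There is an open set $\Omega_0''\subset\Omega_0$, accumulating at every point of $[\frac12,1]\times\{0\}$, on which $G_{\delta,r}$ has a generic elliptic periodic orbit $\mathcal E_{\delta,r}$. As $r\to0$ in $\Omega_0''$, we have $d(\mathcal E_{\delta,r})\to0$.
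\end{mtheorem}

Several ingredients are borrowed. As in \cite{foltin,bck}, the construction rests on trajectories normal to the obstacle, and the idea that the degenerate ones cause tangencies is from \cite{bck}. For fixed $\delta$, Proposition~\ref{horse} is essentially a case of the results of \cite{chen} and \cite[Theorem 2.1]{bolotin}. Lemma~\ref{sc} is the classical saddle-center bifurcation, studied by Meyer \cite{meyer1,meyer2}; see also \cite{di}. We include proofs of both.

The simplification comes from three choices. We use only normal trajectories which are symmetric about the axis of the table; they are dense for every $\delta$ and give a full shift. Among the degenerate ones we use a family with a quadratic degeneracy, whose defining condition appears in \cite[Section 4]{bck} but is set aside there in favor of the cubic one. Finally, we insert one such trajectory into a periodic itinerary, which produces islands without any homoclinic bifurcation theory. The argument of \cite{bck} gives in addition, through \cite{duarte}, elliptic points accumulating on a saddle. This is not part of the three statements and we do not reprove it. The measure of the chaotic region is not addressed here either.

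The text is arranged as follows. Section~\ref{prel} gives a formula for $G$ and Section~\ref{normal} describes the normal trajectories that we need. Theorem~\ref{A} is proved in Section~\ref{hyp}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{tang}.

\section{Preliminaries}\label{prel}

Let $e(t)=(\cos t,\sin t)$ and place the center of the obstacle at $P=(\delta,0)$. Directions are taken modulo $2\pi$. The point $(\omega,\beta)$ of the flat cylinder $M=\mathbb S^1\times[-\frac\pi2,\frac\pi2]$ is the collision at $P+re(\omega)$ with outgoing velocity $e(x)$ and incoming velocity $-e(y)$, where
\[
x=\omega+\beta,\qquad y=\omega-\beta .
\]
The coordinates $z=(x,y)$ identify $\inter M$ with the open subset $x-y\ne\pi$ of the torus. On this set $s(z)=\sin\beta$ is a smooth function, independent of the parameters. Time reversal exchanges $x$ and $y$, changes the sign of $s$, and conjugates $G$ to $G^{-1}$.

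The angular momentum about $P$, just before and just after the collision, is $u=rs(z)$. For $r>0$, both $(x,u)$ and $(y,u)$ are coordinates on $\inter M$, with range $|u|<r$, and $dx\wedge du=dy\wedge du$.

After the collision, the angular momentum about the origin is $p=\delta\sin x+u$. A reflection on the unit circle preserves $p$ and turns the velocity by $2\arccos p$. After $n$ such reflections the velocity is therefore $-e(Y_n)$ and the angular momentum about $P$ is $U_n$, where
\begin{equation}\label{YU}
\begin{aligned}
Y_n(x,u;\delta)&=x+2n\arccos(\delta\sin x+u)-\pi,\\
U_n(x,u;\delta)&=u+\delta\sin x+\delta\sin Y_n(x,u;\delta).
\end{aligned}
\end{equation}
These functions do not involve $r$. We will often omit the argument $\delta$.

The number $|U_j|$ is the distance from $P$ to the line followed after the $j$-th reflection. So, if $|U_j|>r$ for $0<j<n$ and $|U_n|<r$, then $G$ is smooth near $z\in\inter M$, and $z'=(x',y')=G(z)$ is determined by
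\begin{equation}\label{G}
y'=Y_n(x,rs(z)),\qquad rs(z')=U_n(x,rs(z)).
\end{equation}
Since $dY_n\wedge dU_n=dx\wedge du$, the map $G$ has Jacobian $1$ in the coordinates $(x,u)$.

We use two standard notions. A tangency between two curves depending on $r$ is \emph{quadratic and unfolds generically} if, in some smooth coordinates, they are graphs whose difference $\Delta(y,r)$ satisfies $\Delta=\Delta_y=0$, $\Delta_{yy}\ne0$ and $\Delta_r\ne0$ at the point of contact.

Next, consider a fixed point of an area preserving map with multipliers $e^{\pm i\theta}$, where $e^{ik\theta}\neq1$ for $1\le k\le4$. The map has the Birkhoff normal form
\[
w\mapsto w\,e^{i(\theta+\tau|w|^2)}+O(|w|^4),
\]
and $\tau$ is a continuous function of its $3$-jet at the fixed point. The point is \emph{generic elliptic} if $\tau\ne0$. This property persists under small changes of the parameters, and by Moser's twist theorem such a point is surrounded by an island \cite{sm}. For an orbit of period $N$ the definition is applied to $G^N$.

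\section{Symmetric Normal Trajectories}\label{normal}

A trajectory leaves the obstacle in the normal direction when $u=0$. Put
\[
\alpha(x)=\arccos(\delta\sin x),\qquad h_n(x)=x+n\alpha(x).
\]
Then \eqref{YU} becomes
\begin{equation}\label{factor}
Y_n(x,0)=2h_n-x-\pi,\qquad U_n(x,0)=-2\delta\,\sin(n\alpha)\cos h_n .
\end{equation}
We also note that
\begin{equation}\label{alpha}
\alpha'=-\frac{\delta\cos x}{\sin\alpha},\qquad
\alpha''=\frac{\delta(1-\delta^2)\sin x}{\sin^3\alpha},\qquad
\partial_\delta\alpha=-\frac{\sin x}{\sin\alpha}.
\end{equation}

\begin{definition}
Given $\delta$, a direction $a$ is a \emph{loop of order} $n\ge1$ if $\cos h_n(a)=0$ and $\cos h_j(a)\ne0$ for $0\le j<n$. The loop is \emph{transverse} if $h_n'(a)\ne0$. It is a \emph{fold} if $h_n'(a)=0$ and $0<a<\frac\pi2$.
\end{definition}

For example, $a=0$ is a transverse loop of order $1$ for every $\delta$, because $h_1(0)=\frac\pi2$ and $h_1'(0)=1-\delta$. It corresponds to the fixed point $o=(0,0)$.

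Whenever $\cos h_n=0$ we have
\begin{equation}\label{sym}
|\sin j\alpha|=|\cos h_{n-j}|,\qquad 1\le j\le n.
\end{equation}
Hence a loop of order $n$ satisfies $\sin n\alpha(a)\neq0$ and
\[
U_j(a,0)\ne0\quad(0<j<n),\qquad U_n(a,0)=0,\qquad Y_n(a,0)=-a .
\]
Suppose that $a$ is a loop for $\delta_0$, that $x$ is near $a$, and that $(\delta,r)\in\Omega$ is near $(\delta_0,0)$. Then the conditions $|U_j|>r$, $0<j<n$, hold automatically. In particular, \emph{any two points $z,z'\in\inter M$ related by \eqref{G} then satisfy $G(z)=z'$}.

Differentiating \eqref{factor} and using \eqref{alpha}, we find that at $(x,u)=(a,0)$
\begin{align}
&\partial_xU_n\ne0 &&\text{if $a$ is transverse,}\label{simple}\\
&\partial_xU_n=0,\quad\partial_x^2U_n\ne0,\quad\partial_\delta U_n\ne0&&\text{if $a$ is a fold.}\label{double}
\end{align}
At a fold $\alpha'(a)=-1/n$, so \eqref{YU} also gives
\begin{equation}\label{minus}
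\partial_xY_n=\partial_uU_n=1+2n\alpha'(a)=-1 .
\end{equation}
Both kinds of loops are abundant.

\begin{lemma}\label{dense}
For every $\delta\in(0,1)$, the transverse loops are dense in $\mathbb S^1$.
\end{lemma}

\begin{proof}
The function $\alpha'$ is analytic and not constant. So any arc contains a closed arc $I$ on which $\alpha'$ avoids the closed countable set $\{0,-1,-\frac12,-\frac13,\dots\}$. On $I$ we have $\cos h_0=\cos x\ne0$ and $h_n'\ne0$ for all $n$. Moreover $\min_I|h_n'|\to\infty$, so $\cos h_n(a)=0$ for some $a\in I$ and some $n$. Taking the least such $n$ for this $a$, we see that $a$ is a transverse loop.
\end{proof}

\begin{lemma}\label{folds}
The values of $\delta$ which admit a fold are dense in $(\frac12,1)$.
\end{lemma}

\begin{proof}
Fix $t_0\in(0,\frac\pi3)$ and let $n$ be large. The function $\sin t\cos nt-n\cos t\sin nt$ has opposite signs at consecutive multiples of $\pi/n$ in $(0,\pi)$. So it has a zero $t\in(0,\frac\pi3)$ with $|t-t_0|\le\pi/n$. Define $\delta>0$ and $a\in(0,\frac\pi2)$ by
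\[
\delta\cos a=\frac{\sin t}{n},\qquad \delta\sin a=\cos t .
\]
Then $\frac12<\delta<1$, and $\delta\to\cos t_0$ as $n\to\infty$. By construction $\alpha(a)=t$, $h_n'(a)=0$ and $\cos h_n(a)=\cos(a+nt)=0$.

By \eqref{sym}, it remains to check that $\sin jt\ne0$ for $1\le j\le n$. The same identity gives $|\sin nt|=\cos a$, so $0<|\sin nt|<2/n$. If $\sin jt=0$, then $nt$ is a multiple of $\pi/j$ but not of $\pi$. This forces $j\geq 2$ and $|\sin nt|\ge\sin(\pi/j)\ge2/n$, a contradiction.
\end{proof}

\section{Horseshoes from Transverse Loops}\label{hyp}

An \emph{alphabet} for $\delta_0\in(0,1)$ is a finite set $A$ of transverse loops such that $0\in A$ and $a+b\ne\pi$ for all $a,b\in A$. Its \emph{nodes} are the points $(a,-b)\in\inter M$ with $a,b\in A$. They form a set $X_A$.

For every $\varepsilon>0$ there is an alphabet with
\begin{equation}\label{fine}
d(X_A)<\varepsilon,\qquad \#A>1/\varepsilon .
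\end{equation}
Indeed, by Lemma~\ref{dense} we can start from $\{0\}$ and add loops one at a time in any prescribed arcs, avoiding at each step the finite set $\pi-A$. The condition $2a\ne\pi$ holds for every loop, since $\cos a\neq0$.

Let $a\in A$ have order $n$. By \eqref{simple} and the implicit function theorem, for $x$ near $a$ and $(u,u',\delta)$ near $(0,0,\delta_0)$, the equations $y'=Y_n(x,u)$, $u'=U_n(x,u)$ are equivalent to
\[
(x,y')=\Psi_a(u,u';\delta),
\]
where $\Psi_a$ is smooth and $\Psi_a(0,0;\delta_0)=(a,-a)$. So, by \eqref{G}, the orbits $z_k=(x_k,y_k)$ which follow an itinerary $(a_k)$ in $A$ are described by
\begin{equation}\label{system}
(x_k,y_{k+1})=\Psi_{a_k}\bigl(rs(z_k),\,rs(z_{k+1});\,\delta\bigr).
\end{equation}
The system \eqref{system} is the basis of all three proofs. It makes sense for small $r$ of either sign, and at $r=0$ its right-hand side does not depend on the unknowns.

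\begin{proposition}\label{horse}
Let $A$ be an alphabet for $\delta_0$ with $d(X_A)<\varepsilon$. For all $(\delta,r)\in\Omega$ close enough to $(\delta_0,0)$, the map $G$ has a horseshoe $\Lambda\ni o$ on $\#A$ symbols with $d(\Lambda)<\varepsilon$. The set $\Lambda$ and its coding depend continuously on $(\delta,r)$.
\end{proposition}

\begin{proof}
We use the maximum norm throughout. Take $\eta>0$ so small that the arcs $|x-a|\le\eta$, $a\in A$, are disjoint and the local descriptions above hold on them. We also require that the closed squares $K_{ab}$ of center $(a,-b)$ and radius $\eta$ lie in $\inter M$, and that $d(X)<\varepsilon$ for any set $X$ meeting all of them. For $(\delta,r)$ near $(\delta_0,0)$ and $a\in A$, the map
\[
(z,z')\mapsto\Psi_a(rs(z),rs(z');\delta)
\]
takes its values at distance less than $\eta$ from $(a,-a)$. When $z$ and $z'$ lie in the squares its derivative is $O(r)$, so we may assume that it has norm at most $\frac12$.

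\emph{Coding.} Given $(a_k)\in A^{\mathbb Z}$, the right-hand side of \eqref{system} defines a contraction of $\prod_kK_{a_ka_{k-1}}$. Hence \eqref{system} has exactly one solution $(z_k)$ in this product. The squares are compact and a coordinatewise limit of solutions is a solution. By uniqueness, $z_0$ is therefore a continuous function of $((a_k),\delta,r)$.

The map $(a_k)\mapsto z_0$ takes the shift to $G$, and it is injective because the arcs are disjoint. So it is a conjugacy onto a compact set $\Lambda$. This set meets every square, whence $d(\Lambda)<\varepsilon$, and the zero sequence gives $o$.

\emph{Local maximality.} For $a\in A$ of order $n$, consider the open set
\[
S_a=\{z\in\inter M:\ |x-a|<\eta,\ |U_n(x,rs(z))|<r\},
\]
on which $G$ is smooth and given by \eqref{G}. Our solution satisfies $z_k\in S_{a_k}$ for all $k$. Conversely, an orbit with this property solves \eqref{system}, and so $z_k\in K_{a_ka_{k-1}}$. Thus $\Lambda$ is the maximal invariant subset of $\bigcup_aS_a$.

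\emph{Hyperbolicity.} Let $(\xi',\zeta')=DG(z)(\xi,\zeta)$, with $z\in\Lambda$ and $(\xi,\zeta)\ne0$. Differentiating \eqref{system} gives
\[
\max(|\xi|,|\zeta'|)\le\tfrac12\max(|\xi|,|\zeta|,|\xi'|,|\zeta'|).
\]
If $|\zeta|\le|\xi|$, the maximum on the right can only be $|\xi'|$. Then $|\xi'|\ge2|\xi|$ and $|\zeta'|\le\frac12|\xi'|$. So $DG$ maps the cone $|\zeta|\le|\xi|$ strictly into itself and expands its vectors by a factor of at least $2$. In the same way $DG^{-1}$ preserves and expands the cone $|\xi|\le|\zeta|$. By the cone criterion \cite[Section 6.4]{kh}, $\Lambda$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For each $m\ge3$, apply \eqref{fine} and Proposition~\ref{horse}, with $\varepsilon=1/m$, at every $\delta_0\in[\frac1m,1-\frac1m]$. By compactness, there are $r_m>0$ and a partition of this segment into finitely many intervals $J$ such that each $J\times(0,r_m)$ carries a continuous family of horseshoes with more than $m$ symbols and $d(\Lambda)<1/m$. We may assume that $r_m<1/m$ and that $r_m$ decreases strictly. Set
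\[
\Omega_0=\bigcup_{m\ge3}\left(\tfrac1m,1-\tfrac1m\right)\times(0,r_m).
\]
For $(\delta,r)\in\Omega_0$, define $m$ by $r_{m+1}\le r<r_m$. Then $\delta\in(\frac1m,1-\frac1m)$, and we let $\Lambda_{\delta,r}$ be the horseshoe of the $m$-th step. This family is continuous on each piece of a locally finite partition of $\Omega_0$ into rectangles, and $m\to\infty$ as $r\to0$.
\end{proof}

\section{Tangencies and Islands from Folds}\label{tang}

In this section $a$ is a fold of order $n$ for some $\delta_0$, and we write $Y=Y_n$ and $U=U_n$. We follow this loop once, first along a homoclinic orbit and then along a periodic one. Each problem reduces to a scalar equation of the following type.

\begin{lemma}\label{persist}
Let $f(x,\delta,r)$ be smooth near $(a,\delta_0,0)$, with $f(x,\delta,0)=U(x,0;\delta)$. There is a smooth curve $(x(r),\delta(r),r)$ through $(a,\delta_0,0)$ along which
\[
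f=f_x=0,\qquad f_{xx}\ne0,\qquad f_\delta\ne0 .
\]
\end{lemma}

\begin{proof}
By \eqref{double} these relations hold at $(a,\delta_0,0)$. There the Jacobian of $(f,f_x)$ with respect to $(x,\delta)$ is $-f_\delta f_{xx}\ne0$, so the implicit function theorem applies.
\end{proof}

For the homoclinic orbit we need long arcs of the invariant manifolds of $o$.

\begin{lemma}\label{manifolds}
There is a smooth function $\sigma(t)=\sigma(t;\delta,r)\in(-1,1)$, defined for $|t|\le2$ and $(\delta,r)$ in a neighborhood of $(\delta_0,0)$ in $\mathbb R^2$, with the following properties. For $r=0$ it equals $\sin(t/2)$. For $r>0$ the curves $u=-r\sigma(y)$ and $u=r\sigma(x)$ are arcs of $W^s(o)$ and $W^u(o)$, respectively.
\end{lemma}

\begin{proof}
Consider \eqref{system} for $k\ge0$, with all $a_k=0$ and with $y_0=t$ prescribed. We look for $(x_k,y_{k+1})_{k\ge0}$ in a small closed ball about the origin of the Banach space of sequences tending to zero. Since $s(o)=0$ and $\Psi_0(0,0;\delta)=(0,0)$, the right-hand side takes values in this space. It depends smoothly on the unknown sequence and on $(t,\delta,r)$, and it vanishes for $r=0$. For small $|r|$ it is thus a uniform contraction of the ball. Its fixed point is smooth in $(t,\delta,r)$ and is zero for $r=0$.

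For $r>0$ the fixed point is a forward orbit converging to $o$, uniformly in $t$. So the points $z_0=(x_0,t)$ trace an arc of $W^s(o)$. Put $\sigma=-s(z_0)=\sin\frac{t-x_0}2$. Time reversal gives the arc of $W^u(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $x$ near $a$, let
\[
y(x)=Y(x,r\sigma(x)),\qquad f(x,\delta,r)=U(x,r\sigma(x))+r\sigma(y(x)).
\]
Lemma~\ref{persist} applies to $f$. By \eqref{minus}, at $(a,\delta_0,0)$ we also have
\[
\frac{dy}{dx}=-1,\qquad f_r=-\sigma(a)+\sigma(-a)=-2\sin\frac a2\ne0 .
\]
Hence neither derivative vanishes at $(x(r),\delta(r),r)$ for small $r>0$.

At this point $f=0$, so $|U|<r$ nearby, and $G$ is given by \eqref{G} on the corresponding piece of the unstable arc $u=r\sigma(x)$. In the coordinates $(y,u)$, the image of this piece is a graph over $y$. Its height above the stable arc $u=-r\sigma(y)$ is exactly $f$, regarded as a function of $y$. Since $f=f_x=0$, $f_{xx}\ne0$ and $f_r\ne0$, the manifolds $W^u(o)$ and $W^s(o)$ have a quadratic tangency at the parameter $(\delta(r),r)$, and it unfolds generically with $r$.

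For small $r>0$ the curve $(\delta(r),r)$ lies in $\Omega_0$, and it ends at $(\delta_0,0)$. Let $\Omega_0'$ be the union of these curves over all folds. Lemma~\ref{folds} completes the proof.
\end{proof}

We now turn to the islands. They are born when a curve of fixed points turns back in the parameter.

\begin{lemma}\label{sc}
Let $H_\mu$ be a smooth family of maps with Jacobian $1$, defined near $0\in\mathbb R^2$, and let $E(z,\mu)=H_\mu(z)-z$. Suppose that $DE(0,0)$ has rank $2$, and that $E$ vanishes on a smooth curve $(z(t),\mu(t))$ passing through $(0,0)$ at $t=0$, with
\[
z'(0)\ne0,\qquad\mu'(0)=0,\qquad\mu''(0)\ne0 .
\]
Then there are $(z,\mu)$ arbitrarily close to $(0,0)$ such that $z$ is a generic elliptic fixed point of $H_\mu$.
\end{lemma}

\begin{proof}
The matrix $DH_0(0)$ fixes $z'(0)$ and has determinant $1$. By the rank condition it is not the identity. So there are linear coordinates $(\xi,\zeta)$ in which
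\[
z'(0)=(1,0),\qquad DH_0(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Let $b$ and $c$ be the Taylor coefficients of $\mu$ and $\xi^2$ in the second component of $E$. The rank condition says that $b\ne0$. Differentiating twice along the curve gives $b\mu''(0)+2c=0$, so $c\neq0$. After the rescaling
\[
\xi=\frac{\epsilon^2}{c}\Bigl(q-\frac12\Bigr),\qquad\zeta=\frac{\epsilon^3}{c}\,v,\qquad\mu=-\frac{\epsilon^4}{4bc},
\]
Taylor's formula turns $H_\mu$ into
\[
F_\epsilon=\mathrm{id}+\epsilon V_\epsilon,\qquad V_0(q,v)=(v,\,q^2-q),
\]
with $V_\epsilon$ smooth in $(q,v,\epsilon)$. The zero of $V_0$ at the origin is nondegenerate, so it continues to a fixed point of $F_\epsilon$. The multipliers are $1\pm i\epsilon+O(\epsilon^2)$ and their product is $1$. They are therefore $e^{\pm i\theta}$, with $\theta=\epsilon+O(\epsilon^2)$ real. For small $\epsilon>0$ there is no resonance of order at most $4$.

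It remains to see that the coefficient $\tau$ is not zero. The field $V_0$ is the anharmonic oscillator $\ddot q+q=q^2$, whose small oscillations have the classical expansion
\[
q=\rho\cos\nu t+\rho^2\left(\tfrac12-\tfrac16\cos2\nu t\right)+O(\rho^3),\qquad
\nu=1-\tfrac5{12}\rho^2+O(\rho^3).
\]
So its time one map $\phi$ has multipliers $e^{\pm i}$ at the origin, and $\tau(\phi)\ne0$.

Take $\epsilon=1/m$. The iterates of $F_\epsilon$, together with their derivatives, obey Euler's scheme with step $1/m$ for $V_\epsilon$ and its variational equations. Hence $F_{1/m}^m\to\phi$ in the $C^3$ topology near the origin. The limiting multipliers are not resonant, so
\[
m\,\tau(F_{1/m})=\tau(F_{1/m}^m)\longrightarrow\tau(\phi)\neq0 .
\]
Thus $\tau(F_{1/m})\ne0$ for all large $m$.
\end{proof}

\begin{proposition}\label{ell}
For every $\varepsilon>0$ there are parameters $(\delta,r)\in\Omega$, arbitrarily close to $(\delta_0,0)$, for which $G$ has a generic elliptic periodic orbit $\mathcal E$ with $d(\mathcal E)<\varepsilon$.
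\end{proposition}

\begin{proof}
Take an alphabet $A$ for $\delta_0$ with $d(X_A)<\varepsilon$. Choose a word $a_1\dots a_{N-1}$ in $A$ which begins and ends with $0$ and contains every word of two letters. Let $a_0=a$ be the fold, and read indices modulo $N$. The points $(a_k,-a_{k-1})$ lie in $\inter M$ and include all the nodes. For $r>0$, nearby points $z_k$ form a periodic orbit if they satisfy \eqref{system} for $1\le k\le N-1$, together with
\[
y_1=Y(x_0,rs(z_0)),\qquad U(x_0,rs(z_0))-rs(z_1)=0 .
\]
The least period is $N$, because $a\notin A$.

Set the last equation aside. At $r=0$, the other $2N-1$ equations give all the unknowns except $x=x_0$ explicitly in terms of $(x,\delta)$. By the implicit function theorem, they determine these unknowns as smooth functions of $(x,\delta,r)$ near $(a,\delta_0,0)$. The last equation then reads
\[
f(x,\delta,r)=0,\qquad\text{with}\quad f(x,\delta,0)=U(x,0;\delta).
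\]

Fix a small $r>0$ and consider the point $(x(r),\delta(r))$ of Lemma~\ref{persist}. Near it, the set $f=0$ is a graph $\delta=\mu(x)$, with $\mu'=0$ and $\mu''=-f_{xx}/f_\delta\ne0$ at $x(r)$. This gives a curve of zeros of
\[
E(z,\delta)=G_{\delta,r}^N(z)-z,
\]
parametrized by the first coordinate $x$ of $z$.

To find the rank of $DE$ at the turning point of this curve, let $(\dot z,\dot\delta)$ be in its kernel. Differentiating $z_k=G^k_{\delta,r}(z)$ in this direction gives a solution of the $2N$ linearized equations. The first $2N-1$ of them determine $\dot z$ from $(\dot x,\dot\delta)$, and the last one reduces to $f_\delta\dot\delta=0$. So the kernel has dimension at most $1$, and the rank is $2$.

Lemma~\ref{sc}, applied to $G^N_{\delta,r}$ in the coordinates $(x,u)$, now gives generic elliptic orbits arbitrarily close to the orbit at the turning point, for values of $\delta$ arbitrarily close to $\delta(r)$. As $r\to0$, the latter orbit converges to the points $(a_k,-a_{k-1})$ and $\delta(r)\to\delta_0$. Since $d(X_A)<\varepsilon$, the proposition follows.
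\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{folds} there is a sequence $(\delta_m)$, dense in $(\frac12,1)$, of values which admit a fold. Apply Proposition~\ref{ell} at $\delta_m$ with $\varepsilon=1/m$. Generic elliptic orbits persist, so we obtain an open disk $D_m\subset\Omega_0$, within distance $1/m$ of $(\delta_m,0)$, on which $G$ has a generic elliptic periodic orbit $\mathcal E_{\delta,r}$ with $d(\mathcal E_{\delta,r})<1/m$. We choose each disk bounded away from the axis $r=0$ and lying below the previous ones. Then $\Omega_0''=\bigcup_mD_m$ is open and accumulates at every point of $[\frac12,1]\times\{0\}$. As $r\to0$ in $\Omega_0''$ the index $m$ tends to infinity, and so $d(\mathcal E_{\delta,r})\to0$.
\end{proof}

\end{document}
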